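\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dep}{dep}

\title{The minimum number of edges with at most $s$ crossings in simple drawings of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $h_s(n)$ be the minimum number of edges with at most $s$ crossings in a complete $n$-vertex simple topological graph. This function was studied by Harborth and Th\"urmann in 1994, and it is known to vanish for $s\leq cn^{3/2}$. We prove that $h_s(n)=\Theta(s^2/n^2)$ throughout the range $Cn^{3/2}\leq s\leq n^2$. In particular, every complete $n$-vertex simple topological graph has $n$ edges that are each crossed $O(n^{3/2})$ times. The best published bound, due to Suk, gives one edge that is crossed $O(n^{7/4})$ times. We also show that no such result holds on the torus.
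\end{abstract}

\section{Introduction}

In a \emph{topological graph}, the vertices are points in the plane, and each edge is a simple arc that joins its two endpoints and avoids all other vertices. The graph is \emph{simple} if any two edges have at most one point in common, which is a shared endpoint or a proper crossing. It is \emph{geometric} if all edges are line segments. This paper is about the edges of a complete simple topological graph that are crossed by few other edges.

Let $h_s(n)$ be the minimum, over all complete $n$-vertex simple topological graphs, of the number of edges with at most $s$ crossings. A complete geometric graph has uncrossed edges on its convex hull, but Harborth and Mengersen \cite{HM} showed that $h_0(n)=0$ for $n\geq 8$. The problem of determining $h_s(n)$ for general $s$ goes back to Harborth and Th\"urmann \cite{HT}. For geometric graphs, the order of magnitude of the corresponding function was found by Chen and Sol\'e-Pi \cite{CS}.

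For topological graphs, attention has centered on the threshold $h(n)$, the least $s$ with $h_s(n)>0$. Brass, Moser, and Pach \cite{BMP} conjectured that $h(n)=o(n^2)$. Kyn\v{c}l and Valtr \cite{KV} confirmed this by proving that $\Omega(n^{3/2})\leq h(n)\leq O(n^2/\log^{1/4}n)$. Suk and Zeng \cite{SZ} improved the power of the logarithm. Suk \cite{Suk23} then proved that $h(n)=O(n^{7/4})$, and conjectured that $h(n)=\Theta(n^{3/2})$.

The lower bound on $h(n)$ is originally due to Valtr (see \cite{BMP,KV}). Drawing the edges as geodesics on a sphere gives this bound, and also limits $h_s(n)$ above the threshold.

\begin{proposition}\label{sphere}
For every sufficiently large $n$, there is a complete $n$-vertex simple topological graph in which every edge has $\Omega(n^{3/2})$ crossings and, for every $s$, only $O(s^2/n^2)$ edges have at most $s$ crossings.
\end{proposition}

\noindent Our main result says that, up to constant factors, this one drawing is extremal for all $s$ at once.

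\begin{theorem}\label{main}
There is an absolute constant $C$ such that, whenever $Cn^{3/2}\leq s\leq n^2$, every complete $n$-vertex simple topological graph has more than $\left(\frac{s}{Cn}\right)^2$ edges with at most $s$ crossings.
\end{theorem}

Together, the two statements settle the problem of Harborth and Th\"urmann up to constant factors.

\begin{corollary}
There are constants $c,C>0$ such that, for all sufficiently large $n$,
\[h_s(n)=0\ \text{ if } s\leq cn^{3/2},\qquad\text{and}\qquad h_s(n)=\Theta\left(\frac{s^2}{n^2}\right)\ \text{ if } Cn^{3/2}\leq s\leq n^2.\]
\end{corollary}

\noindent In particular, Suk's conjecture holds, and $h_s(n)$ jumps from $0$ to more than $n$ while $s$ changes by a constant factor. By comparison, repeatedly finding one edge with $O(n^{3/2})$ crossings and deleting its endpoints guarantees only about $\sqrt n$ such edges, since each deleted vertex may hide $n$ crossings.

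The proof resembles the approach that Hubard and Suk \cite{HS} used to find disjoint faces. One orders the vertices around a fixed vertex $v_0$, takes a matching on the other vertices, and studies how the triangles formed by $v_0$ and the matching edges are nested. As in \cite{HS}, the inside of a triangle is detected by the parity of crossings. Their matching is plane, so nesting is a partial order and Dilworth's theorem applies. Our matching has to avoid a prescribed set of edges, namely those already known to have few crossings. It need not be plane, and its triangles are nested only approximately. We obtain it from a theorem of Chazelle and Welzl \cite{CW}, which Suk applied to these triangles in \cite{Suk13,Suk23}. The other steps that come from \cite{Suk23} are indicated where they occur.

Section \ref{const} contains the proof of Proposition \ref{sphere}. Section \ref{tri} collects the topological facts that we need about triangles incident to $v_0$. Section \ref{match} constructs the matchings, and Section \ref{mainproof} uses them to prove Theorem \ref{main}. Section \ref{last} treats drawings on the torus.

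\section{The geodesic drawing on the sphere}\label{const}

Choose $n$ points on the unit sphere one at a time, each as far as possible from the earlier ones. Let $2\delta$ be the distance from the last point to the set of earlier points. Then any two chosen points are at distance at least $2\delta$, and every point of the sphere is within $2\delta$ of a chosen point. Comparing areas gives $\delta=\Theta(n^{-1/2})$. After a small perturbation, no three of the points lie on a great circle, any two are at distance at least $\delta$, and every cap of radius $3\delta$ contains one of them.

Join each pair of points by the shorter great-circle arc. Two such arcs meet at most once, so stereographic projection gives a complete simple topological graph.

\begin{lemma}\label{arc}
For large $n$, every great-circle arc $\alpha$ of length $\delta$ is crossed by $\Omega(n^{3/2})$ edges.
\end{lemma}

\begin{proof}
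Set $\rho=1/500$. Move a distance $\rho$ from the midpoint of $\alpha$, perpendicularly to $\alpha$, and let $D$ be the cap of radius $\rho/2$ around the resulting point. Then $D$ contains $\Omega(n)$ vertices. Let $a$ be one of them. The distance $\eta$ from $a$ to the great circle of $\alpha$ is at least $\rho/2$, and all of $\alpha$ is within $2\rho$ of $a$. Let $d_1,d_2$ be the distances from $a$ to the ends of $\alpha$. By the spherical law of sines, the angle $\theta$ that $\alpha$ subtends at $a$ satisfies
\[\theta\geq \sin\theta=\frac{\sin\delta\,\sin\eta}{\sin d_1\sin d_2}\geq\frac{(\delta/2)(\rho/4)}{4\rho^2}\geq 15\delta.\]

The half great circles that start at $a$ and meet $\alpha$ form a lune of angle $\theta$. Take a point on its bisector whose distance from $a$ lies in $[\pi/3,2\pi/3]$. Its distance from the boundary of the lune is at least $\sin(\pi/3)\sin(\theta/2)\geq 4\delta$. Hence the part of the lune beyond $\alpha$ contains $\Omega(1/\delta)$ disjoint caps of radius $3\delta$. Each of them contains a vertex $b$, and $ab$ crosses $\alpha$. Summing over $a$ gives $\Omega(n/\delta)$ edges.
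\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
Every edge has some length $\ell\geq\delta$, and contains at least $\ell/(2\delta)$ internally disjoint arcs of length $\delta$. By Lemma \ref{arc}, it has $\Omega(\ell n^2)\geq\Omega(n^{3/2})$ crossings. Thus an edge with at most $s$ crossings has length $O(s/n^2)$. Each vertex has $O(\ell^2 n)$ other vertices within distance $\ell$, so the number of these edges is $O(n\cdot (s/n^2)^2 n)=O(s^2/n^2)$.
\end{proof}

\section{Triangles incident to a fixed vertex}\label{tri}

In this section and the next two, $G$ is a complete $n$-vertex simple topological graph, regarded as drawn on the sphere. By a small perturbation, we may assume that no three edges cross at the same point.

Fix a vertex $v_0$, set $V=V(G)\setminus\{v_0\}$, and let $E$ be the set of edges with both endpoints in $V$. The \emph{spoke} of $x\in V$ is the edge $v_0x$, directed away from $v_0$. The \emph{spokes} of an edge in $E$ are the spokes of its two endpoints. Starting from an arbitrary spoke, the clockwise order of the spokes around $v_0$ defines a linear order $\prec$ on $V$. For $f=uv\in E$ with $u\prec v$, set
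\[I(f)=\{x\in V: u\prec x\prec v\},\qquad S(f)=\{x\in V: v_0x\text{ crosses }f\}.\]
Note that $u,v,v_0\notin S(f)$.

The edge $f$ and its spokes form a Jordan curve. Let $T(f)$ be the open side of this curve that contains the clockwise angle at $v_0$ from $v_0u$ to $v_0v$. For $x\in V\setminus\{u,v\}$, the spoke of $x$ starts in $T(f)$ exactly when $x\in I(f)$, and it can cross the curve only on $f$. By parity,
\begin{equation}\label{parity}
x\in T(f)\iff x\text{ belongs to exactly one of }I(f)\text{ and }S(f).
\end{equation}

Let $\mathcal F$ be the set system on $V$ consisting of the sets $S(f)$, $f\in E$, and the initial segments of $\prec$. Given some members of $\mathcal F$, call two vertices \emph{equivalent} if they belong to the same ones. Suk \cite{Suk13} observed that $m$ triangles define $O(m^2)$ equivalence classes. Adding $m$ initial segments could in principle raise this to order $m^3$. Our first lemma shows that it does not.

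\begin{lemma}\label{shatter}
Any $m\geq 1$ members of $\mathcal F$ define at most $15m^2$ equivalence classes on $V$.
\end{lemma}

\begin{proof}
Let the members be $S(g_1),\ldots,S(g_p)$ and $m-p$ initial segments. Let $W$ be the set of endpoints of the edges $g_i$. Cut the order $\prec$ at the vertices of $W$ and at the ends of the initial segments. This divides $V\setminus W$ into at most $2m+1$ intervals, which we call \emph{blocks}. Let $\Gamma$ be the union of the edges $g_i$ and their spokes, and call the components of its complement \emph{cells}. By (\ref{parity}), two vertices in the same block and the same cell are equivalent.

The vertices of $W$ account for at most $2m$ classes. The other vertices that lie in no $S(g_i)$ account for at most $2m+1$ classes. Assign each remaining vertex $x$ to the last edge $g_i$ crossed by its spoke. It suffices to show that the vertices assigned to a fixed edge $g$ form at most $10m$ classes.

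The rest of $\Gamma$ cuts $g$ into at most $3m-2$ pieces. Consider the vertices $x\in I(g)$ assigned to $g$. Their spokes cross $g$ from the inside of $T(g)$ to the outside and never meet $\Gamma$ again. So the piece crossed by $v_0x$ determines the cell of $x$. The parts of these spokes between $v_0$ and $g$ are internally disjoint arcs in the disk $T(g)$, and therefore reach $g$ in the order in which they leave $v_0$. As we list the spokes along $g$, the block changes at most $2m$ times and the piece changes at most $3m-3$ times. Hence these vertices form at most $5m$ classes. The same argument, in the disk complementary to $T(g)$, applies to the vertices $x\notin I(g)$ assigned to $g$.
\end{proof}

\begin{lemma}\label{exit}
Let $f\in E$ and $x\in S(f)$, and let $xy$ be an edge that crosses both spokes of $f$. Then $xy$, traversed from $x$, crosses $f$ before it crosses either spoke of $f$.
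\end{lemma}

\begin{proof}
Suppose not. Name the endpoints of $f$ as $u$ and $v$ so that the first point $p$ of $xy$ on the boundary of $T(f)$ lies on $v_0v$. Let $\gamma$ be the Jordan curve that follows $v_0x$, then $xy$ from $x$ to $p$, and then $v_0v$ from $p$ back to $v_0$. The edge $f$ meets $\gamma$ only at its crossing with $v_0x$, so $\gamma$ separates $u$ from $v$. The spoke $v_0u$ meets $\gamma$ only at $v_0$, so it lies on the side of $u$.

Since $xy$ and $v_0v$ cross properly at $p$, their parts after $p$ start on the same side of $\gamma$. Since $G$ is simple, neither part meets $\gamma$ again. Hence the part of $xy$ after $p$ lies on the side of $v$ and cannot cross $v_0u$, a contradiction.
\end{proof}

For $e,f\in E$, we say that $f$ \emph{encloses} $e$ if both endpoints of $e$ belong to $S(f)$. A version of the next statement appears in \cite{Suk23}.

\begin{corollary}\label{anti}
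No two edges enclose each other.
\end{corollary}

\begin{proof}
If $e$ encloses $f$, then $e$ crosses both spokes of $f$. If also $f$ encloses $e$, then Lemma \ref{exit} applies at both ends of $e$. The crossing of $e$ with $f$ then comes both before and after its crossings with the spokes of $f$, which is impossible.
\end{proof}

Let $X\subset V$. We call $f=uv\in E$ \emph{regular for $X$} if $X$ is disjoint from $I(f)\cup\{u,v\}$, and every edge with both endpoints in $X$ crosses either both spokes of $f$ or neither. The following key lemma says that such an edge behaves like a closed curve separating $X\cap S(f)$ from the rest of $X\cup\{v_0\}$.

\begin{lemma}\label{key}
Let $f$ be regular for $X$.
\begin{enumerate}
\item[(a)] An edge with both endpoints in $X$ crosses $f$ if and only if exactly one of its endpoints is in $S(f)$.
\end{enumerate}
Moreover, let $a,b$ be distinct vertices of $(X\cup\{v_0\})\setminus S(f)$.
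\begin{enumerate}
\item[(b)] If $x,y\in X\cap S(f)$ are distinct, then $xy$ does not cross $ab$.
\item[(c)] If $x\in X\cap S(f)$, then the spoke of $x$ does not cross $ab$ after crossing $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=T(f)$. By (\ref{parity}), we have $X\cap T=X\cap S(f)$. An edge with both endpoints in $X$ crosses the boundary of $T$ an odd number of times if and only if exactly one of its endpoints is in $T$. It crosses the spokes of $f$ an even number of times in total, and (a) follows.

In (b), the edge $xy$ does not cross $f$, by (a). By Lemma \ref{exit} it does not cross both spokes of $f$, so it crosses neither. Hence $xy\subset T$. In (c), the part of $v_0x$ after $f$ also lies in $T$. So both statements hold if $ab$ is disjoint from $T$.

Assume that $ab$ meets $T$. The spoke of a vertex in $X\setminus S(f)$ is disjoint from $T$, so $a,b\neq v_0$. By (a), the edge $ab$ does not cross $f$. Thus $\alpha=ab\cap T$ is a single arc joining the two spokes of $f$. It divides $T$ into two regions. Let $R$ be the one with $f$ on its boundary.

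We claim that every $x\in X\cap S(f)$ lies in $R$. The edge $xa$ starts in $T$ and ends outside $T$. It first leaves $T$ through $f$: this is clear if it crosses neither spoke of $f$, and it follows from Lemma \ref{exit} if it crosses both. Also, $xa$ cannot cross $\alpha$, because $xa$ and $ab$ share an endpoint. This proves the claim.

In (b), the edge $xy$ now starts and ends in $R$ and stays in $T$. So it crosses $\alpha$ an even number of times, and hence not at all. In (c), the same holds for the part of $v_0x$ after $f$.
\end{proof}

\section{Matchings that avoid prescribed edges}\label{match}

From now on, fix a real number $k\geq n$ and a set $B$ of at most $k$ edges of $G$. A \emph{matching} is a set of edges in $E$, no two of which share an endpoint. Its edges may cross. A set of vertices \emph{splits} an edge if it contains exactly one of its endpoints. We need the following case of the theorem of Chazelle and Welzl \cite{CW}, in the sharp form that relies on Haussler's packing lemma \cite{Ha}. See \cite[Theorem 5.17]{Mat}.

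\begin{lemma}[\cite{CW,Ha}]\label{cw}
There is an absolute constant $C_0\geq 2$ with the following property. Consider a set system on a finite set $Z$ of even size, in which any $m\geq 1$ sets define at most $15m^2$ equivalence classes. Then $Z$ can be partitioned into pairs so that each set of the system splits at most $C_0\sqrt{|Z|}$ pairs.
\end{lemma}

Set
\[\kappa=3C_0\sqrt k\qquad\text{and}\qquad r=14\kappa.\]
Call a matching \emph{light} if each member of $\mathcal F$ splits at most $\kappa$ of its edges. Any subset of a light matching is light.

\begin{lemma}\label{avoid}
If $Z\subset V$ and $|Z|\geq 6\sqrt k$, then there is a light matching, disjoint from $B$, that has at least $|Z|/4$ edges and has all its endpoints in $Z$.
\end{lemma}

\begin{proof}
Let $z=|Z|$ and $q=\lceil 8k/z\rceil$. Since $6\sqrt k\leq z\leq k$, we have $q\leq 9k/z\leq z/4$. A random assignment shows that $Z$ can be divided into $q$ parts so that at most $k/q\leq z/8$ edges of $B$ have both endpoints in the same part. Discard a vertex from each part of odd size. By Lemma \ref{shatter}, we can apply Lemma \ref{cw} to the restriction of $\mathcal F$ to each part.

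The union of the resulting matchings has at least $(z-q)/2\geq 3z/8$ edges. By the Cauchy--Schwarz inequality, each member of $\mathcal F$ splits at most $C_0\sqrt{qz}\leq\kappa$ of them. Deleting the edges of $B$ leaves at least $z/4$ edges.
\end{proof}

\begin{lemma}\label{regular}
Let $M$ be a light matching, and let $X\subset V$ with $|X|\leq 4$. Then all but at most $r$ edges of $M$ are regular for $X$.
\end{lemma}

\begin{proof}
Let $x\in X$. At most one edge of $M$ is incident to $x$. If $x\in I(f)$, then the initial segment ending at $x$ splits $f$, which happens for at most $\kappa$ edges $f\in M$. If an edge $xy$ within $X$ crosses exactly one spoke of $f$, then $S(xy)$ splits $f$, which again happens for at most $\kappa$ edges $f\in M$. The total is at most $4(\kappa+1)+6\kappa\leq r$.
\end{proof}

Given a matching $M$, define the \emph{depth} of a vertex $x\in V(G)$ and of an edge $e\in E$ by
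\[\dep_M(x)=|\{f\in M: x\in S(f)\}|,\qquad \dep_M(e)=|\{f\in M: f\text{ encloses }e\}|.\]
Thus $\dep_M(v_0)=0$, and the depth of an edge is at most the depth of either endpoint. The next lemma describes the sense in which the triangles of a light matching are approximately nested. The averaging step in part (b) is adapted from \cite{Suk23}.

\begin{lemma}\label{depth}
Let $M$ be a light matching.
\begin{enumerate}
\item[(a)] If $e\in E$ crosses an edge $ab$ of $G$, then $\dep_M(a)+\dep_M(b)\geq \dep_M(e)-r$.
\item[(b)] If $M'\subset M$ and $e\in M$ satisfy $\dep_M(e)\leq\dep_M(g)$ for all $g\in M'$, then $\dep_{M'}(e)\leq 2r$.
\item[(c)] If $L\subset M$ and $\dep_M(e)\leq t$ for all $e\in L$, then every edge of $G$ crosses at most $4t+11r$ edges of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $X$ consist of the endpoints of $e$ and $ab$ other than $v_0$. By Lemma \ref{regular}, at least $\dep_M(e)-r$ edges $f\in M$ enclose $e$ and are regular for $X$. For each of them, Lemma \ref{key}(b) shows that $S(f)$ contains $a$ or $b$.

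\medskip

(b) Let $N$ be the set of edges of $M'$ that enclose $e$, and assume that $N\neq\emptyset$. By Corollary \ref{anti} and averaging, some $g\in N$ is enclosed by at most $|N|/2$ edges of $N$. Hence at least $|N|/2$ edges of $M$ enclose $e$ but not $g$.

Now suppose that $f\in M$ encloses $g$ and is regular for the set of endpoints of $e$ and $g$. For each endpoint $a$ of $e$, the edge $g$ crosses $v_0a$, so $a\in S(f)$ by Lemma \ref{key}(b). Thus $f$ encloses $e$. By Lemma \ref{regular}, at least $\dep_M(g)-r$ edges of $M$ enclose both $e$ and $g$. Altogether,
\[\dep_M(g)\geq\dep_M(e)\geq \dep_M(g)-r+|N|/2,\]
which gives $|N|\leq 2r$.

\medskip

(c) First suppose that a spoke $v_0x$ crosses $\ell$ edges of $L$. Consider two of them, $f$ and $e$, with $f$ crossed before $e$. By Lemma \ref{key}(c), at least one of the following holds.
\begin{enumerate}
\item The edge $f$ is not regular for the set consisting of $x$ and the endpoints of $e$.
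\item The set $S(f)$ splits $e$.
\item The edge $f$ encloses $e$.
\end{enumerate}
For each $e$, the first alternative holds for at most $r$ edges $f$, and the third for at most $t$. For each $f$, the second holds for at most $\kappa$ edges $e$. Hence $\binom{\ell}{2}\leq \ell(t+2r)$, and so $\ell\leq 2t+5r$.

Now let $ab\in E$. By Lemma \ref{key}(a), an edge of $L$ that crosses $ab$ and is regular for $\{a,b\}$ crosses the spoke of $a$ or the spoke of $b$. So $ab$ crosses at most $2(2t+5r)+r$ edges of $L$.
\end{proof}

\section{Many edges with few crossings in simple drawings}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $C=42\cdot 10^5\,C_0$ and $k=\left(\frac{s}{Cn}\right)^2$. The assumption on $s$ gives $k\geq n$ and $6\sqrt k\leq 6n/C\leq n-1$. With $\kappa$ and $r$ as in Section \ref{match}, we have
\[s=10^5\,rn.\]
Let $B$ be the set of edges with at most $s$ crossings, and suppose for a contradiction that $|B|\leq k$.

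Call a pair $(M,U)$ \emph{admissible} if $M$ is a nonempty light matching disjoint from $B$, and $U\subset V$ has the following properties.
\begin{enumerate}
\item The set $U$ contains the endpoints of all edges of $M$.
\item Every edge of $G$ that crosses an edge of $M$ has an endpoint in $U$.
\item $|U|\leq 192|M|$.
\end{enumerate}
Lemma \ref{avoid} with $Z=V$ gives an admissible pair with $U=V$. Choose an admissible pair $(M,U)$ with $|U|$ as small as possible, and write $m=|M|$.

At most $n|U|\leq 192mn$ edges of $G$ cross an edge of $M$. Every edge of $M$ has more than $s$ crossings, so $m>r$. Let $M'$ consist of $\lfloor m/2\rfloor$ edges of $M$ with the largest values of $\dep_M$. Then $|M'|\geq m/3$. Set
\[L=\{e\in M':\dep_{M'}(e)<18r\}.\]
We distinguish two cases, which play the roles of the antichain and the chain in \cite{HS}.

\medskip

\noindent\emph{Case 1.} Suppose that $|L|\geq |M'|/2$, so that $|L|\geq m/6$. By Lemma \ref{depth}(c), applied to $M'$, every edge of $G$ crosses at most $83r$ edges of $L$. Hence the average number of crossings on an edge of $L$ is at most
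\[\frac{192mn\cdot 83r}{m/6}<10^5\,rn=s.\]
This is impossible, since $L$ is disjoint from $B$.

\medskip

\noindent\emph{Case 2.} Suppose that $|L|<|M'|/2$. We will find an admissible pair with a smaller vertex set. Let $t_0=3r$, $t_1=8r$, and $t_2=18r$, so that $t_{j+1}=2t_j+2r$. Define
\[Z_j=\{x\in V:\dep_{M'}(x)\geq t_j\}\qquad (j=0,1,2).\]
The spoke of a vertex in $Z_0$ crosses an edge of $M$, and $v_0\notin U$. So the second property gives $Z_2\subset Z_1\subset Z_0\subset U$.

We first show that $Z_0\neq U$. Each set $S(f)$ with $f\in M'$ splits at most $\kappa$ edges of $M$, and $|M\setminus M'|\geq |M'|$. Hence some $e\in M\setminus M'$ is split by at most $\kappa$ of these sets. By Lemma \ref{depth}(b), we have $\dep_{M'}(e)\leq 2r$. An endpoint $x$ of $e$ therefore satisfies $\dep_{M'}(x)\leq 2r+\kappa<t_0$, and so $x\in U\setminus Z_0$.

Both endpoints of each edge of $M'\setminus L$ lie in $Z_2$. Thus
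\[|Z_2|\geq |M'|\geq \frac m3\geq\frac{|U|}{576}\geq \frac{|Z_0|}{24^2},\]
and we can fix $j\in\{0,1\}$ with $|Z_j|\leq 24|Z_{j+1}|$. Since $|Z_{j+1}|\geq m/3>r/3\geq 6\sqrt k$, Lemma \ref{avoid} gives a light matching $N$, disjoint from $B$ and with endpoints in $Z_{j+1}$, such that
\[|N|\geq |Z_{j+1}|/4\geq |M'|/4.\]
There are at most $\kappa|M'|\leq 4\kappa|N|$ pairs $(f,e)\in M'\times N$ for which $S(f)$ splits $e$. Let $N'$ be the set of edges $e\in N$ that occur in at most $r$ of these pairs. Since $r\geq 8\kappa$, we have $|N'|\geq |N|/2$.

We claim that $(N',Z_j)$ is admissible. The first property holds because $Z_{j+1}\subset Z_j$. The third holds because
\[|Z_j|\leq 24|Z_{j+1}|\leq 96|N|\leq 192|N'|.\]
For the second, let $ab$ be an edge that crosses $e=xy\in N'$. By the choice of $N'$, we have $\dep_{M'}(e)\geq\dep_{M'}(x)-r\geq t_{j+1}-r$. Lemma \ref{depth}(a) now gives
\[\dep_{M'}(a)+\dep_{M'}(b)\geq t_{j+1}-2r=2t_j,\]
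so $a$ or $b$ lies in $Z_j$. This proves the claim. Since $|Z_j|\leq|Z_0|<|U|$, it contradicts the choice of $(M,U)$.

\medskip

Both cases are impossible, and therefore $|B|>k$.
\end{proof}

\section{Twisted drawings on the torus}\label{last}

The proof above relies on the fact that every triangle separates the sphere. In the complete twisted graph (see \cite{HS}), the vertices are $1,\ldots,n$, and two edges cross exactly when their intervals are strictly nested. Its edges with few crossings all lie near the two ends of the order. On the torus, one can close the order into a cycle, and these edges disappear.

\begin{proposition}
For odd $n$, there is a simple drawing of $K_n$ on the torus in which every edge has at least $\left(\frac1{16}-o(1)\right)n^2$ crossings.
\end{proposition}

\begin{proof}
Write $n=2m+1$, and place vertex $i$ at the point $(i,0)$ of $(\mathbb R/n\mathbb Z)\times(\mathbb R/\mathbb Z)$. For $1\leq\ell\leq m$, draw the edge from $i$ to $i+\ell$ as the image of the segment from $(i,0)$ to $(i+\ell,1)$. Associate with it the cyclic interval $[i,i+\ell]$.

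The horizontal displacement between two edges is an affine function of the height, and it varies by less than $n$. Hence two edges cross at most once, and they do so exactly when one of their intervals lies in the interior of the other. In particular, edges with a common endpoint do not cross, so the drawing is simple. An edge with parameter $\ell$ has
\[\binom{\ell-1}{2}+\binom{m-\ell}{2}\geq (1-o(1))\frac{m^2}{4}\]
crossings.
\end{proof}

In the plane, the constants in Proposition \ref{sphere} and Theorem \ref{main} are far apart, and we have not tried to optimize them.

\begin{problem}
Does $n^2h_s(n)/s^2$ tend to a limit when $s/n^{3/2}\to\infty$ and $s/n^2\to 0$? If so, is the limit attained by geodesic drawings on the sphere?
\end{problem}

\end{document}
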